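% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep1
\TagsOnRight
\def\tr{\operatorname{tr}}
\def\init{\operatorname{in}}
\def\im{\operatorname{im}}

\topmatter
\title Semi-invariants of the string algebras $A(n)$ by Gaussian elimination
\endtitle
\abstract
Kra\'skiewicz and Weyman proved that the ring of semi-invariants of a band module component of the string algebra $A(n)$ is a polynomial ring over an explicit toric ring. We give a short proof which uses only linear algebra and works in every characteristic. The isomorphism is given by traces of exterior powers along the oriented cycles of an auxiliary quiver.
\endabstract
\endtopmatter

\document

\head Introduction \endhead

For Dynkin and extended Dynkin quivers, every ring of semi-invariants is a polynomial ring or a hypersurface \cite{SW}. Tame quivers with relations give many more rings. Kra\'skiewicz and Weyman showed this for the string algebras $A(n)$, whose modules are pairs of complexes on the same sequence of vector spaces. Their main result \cite{KW, Theorem C} says that the ring of semi-invariants of a band module component is a polynomial ring over a toric ring $S(\Theta)$, the matching ring.

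The proof in \cite{KW} first decomposes the whole coordinate ring into Schur functors, using the work of De Concini and Strickland on varieties of complexes \cite{DCS}. It then locates the invariants by the Littlewood--Richardson rule and constructs a basis by straightening tableaux. Carroll and Weyman \cite{CW} extended this method to all components for acyclic gentle algebras. These are the only proofs we know.

Here we prove the theorem without any description of the coordinate ring and without representation theory of $GL_n$. The exterior powers of a module form a representation of a quiver $\Omega$, and traces along the cycles of $\Omega$ are semi-invariants. They multiply like monomials because, wherever two arrows of $\Omega$ merge, both maps land in the same line. To see that they generate, we write invariance as $f(gM)=f(Mg)$ and compare initial terms on the two sides. Gaussian elimination then shows that the initial term of $f$ is a product of corner minors, and is also the initial term of a product of traces.

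Several ideas are borrowed. The combinatorics defining $\Theta$ is from \cite{KW}, and Proposition 1 only translates it into the language of $\Omega$. The space $D$ of Section 1 consists of their up-and-down modules with a scalar on every edge, and our traces are contractions of minors of the kind they use. Generators indexed by walks in a graph appear in \cite{CW}. Traces along cycles are the standard invariants of quivers \cite{LP}, and the ring $K[C]$ below is that of an affine toric quiver variety (see \cite{DJ}). Our use of initial terms is modelled on the highest weight argument for class functions \cite{St}, and is an elementary form of the deformation method of \cite{Po}, \cite{Pa}. The final induction is the subduction of \cite{RS}. No result of these papers is used in the proofs.

\head \S 1. The band module components \endhead

Let $K$ be an infinite field of any characteristic. Fix positive integers $m_1,\ldots,m_n$ (for zeros see Remark 1). Put $m_0=m_{n+1}=0$, and for $0\le i\le n$ put $\beta_i=m_i+m_{i+1}$ and $F_i=K^{\beta_i}$. An $A(n)$-module of dimension $\beta$ is a collection $M$ of matrices $a_i,b_i:F_i\to F_{i-1}$, $1\le i\le n$, with $a_ia_{i+1}=b_ib_{i+1}=0$.

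Let $R^\circ$ be the set of modules in which both complexes are exact, that is, $a_i$ and $b_i$ have rank $m_i$. It is open in the space of modules, being given by the conditions that these ranks are at least $m_i$. It is irreducible, since any two exact complexes on the $F_i$ differ by a change of bases. Its closure $R$ is the {\it band module component}. Write $GL(\beta)=\prod GL(F_i)$ and $SL(\beta)=\prod SL(F_i)$. We want to describe
$$SI(A(n),\beta)=K[R]^{SL(\beta)}.$$

We rename the matrices: $(c_i,d_i)=(a_i,b_i)$ for $i$ even, and $(c_i,d_i)=(b_i,a_i)$ for $i$ odd. The relations become $c_id_{i+1}=d_ic_{i+1}=0$. For $g,h\in GL(\beta)$ put
$$gMh=\bigl(g_{i-1}c_ih_i,\ \ h_{i-1}^{-1}d_ig_i^{-1}\bigr)_{1\le i\le n}.$$
This preserves relations and ranks, so it defines commuting left and right actions on $R$. The usual action is $M\mapsto gMg^{-1}$. Hence $f\in K[R]$ is a semi-invariant exactly when
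$$f(gM)=f(Mg)\qquad\text{for all } g\in SL(\beta). \tag 1$$

The {\it corner} of $c_i$ is its upper left corner, and the corner of $d_i$ is its lower right corner. The {\it corner minors} are the determinants of the $k\times k$ blocks in these corners, $1\le k\le m_i$. Let $D$ be the affine space of all $M$ in which $c_i$ and $d_i$ vanish except for the first $m_i$ entries on the diagonal issuing from the corner. These entries are the coordinates on $D$, and we number them from the corner. If they are all nonzero then $M\in R^\circ$, so $D\subset R$.

Let $U^-$ and $U^+$ be the lower and upper unitriangular subgroups of $GL(\beta)$. The corner minors are unchanged by $M\mapsto gMh$ for $g\in U^-$, $h\in U^+$.

\proclaim{Lemma 1} The set $U^-DU^+$ is dense in $R$.
\endproclaim

\demo{Proof} The modules in $R^\circ$ with all corner minors nonzero form a nonempty open subset of $R$. Let $M$ be one of them. As $c_i$ has rank $m_i$, Gaussian elimination brings it to the required diagonal form by a lower unitriangular $g_{i-1}$ and an upper unitriangular $h_i$. These two matrices act on no other $c_j$, so we may do this for all $i$ at once.

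The relations now force the first $m_{i-1}$ rows and the first $m_{i+1}$ columns of $d_i$ to vanish. This leaves an $m_i\times m_i$ block in the corner. Elimination from that corner makes the block diagonal. It uses an upper unitriangular $h_{i-1}$ and a lower unitriangular $g_i$ which involve only the last $m_i$ coordinates. They do not change $c_{i-1}$ or $c_{i+1}$, because the last $m_i$ columns of $c_{i-1}$ and the last $m_i$ rows of $c_{i+1}$ are zero.
\qed\enddemo

\head \S 2. The quiver $\Omega$ and the matching rings \endhead

\definition{Definition 1} The vertices of $\Omega$ are the pairs $(i,k)$ with $0\le i\le n$, $0<k<\beta_i$, and one more vertex $*$, which stands for all the pairs $(i,0)$ and $(i,\beta_i)$. For $1\le i\le n$ and $1\le k\le m_i$ there are arrows
$$c_{i,k}:(i,k)\to(i-1,k),\qquad d_{i,k}:(i-1,\beta_{i-1}-k)\to(i,\beta_i-k).$$
\enddefinition

Thus the arrows at a vertex $(i,k)\ne *$ are
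$$\aligned
\text{leaving: }\ & c_{i,k}\ \text{ if } k\le m_i,\qquad d_{i+1,\beta_i-k}\ \text{ if } k\ge m_i;\\
\text{entering: }\ & c_{i+1,k}\ \text{ if } k\le m_{i+1},\qquad d_{i,\beta_i-k}\ \text{ if } k\ge m_{i+1}.
\endaligned \tag 2$$

A {\it circulation} is a function $p$ from the arrows to $\Bbb N=\{0,1,\ldots\}$ whose inflow equals its outflow at every vertex. Circulations form a monoid $C$. Its ring $K[C]$ is spanned by the monomials $z^p=\prod z_\alpha^{p(\alpha)}$, $p\in C$, with one variable $z_\alpha$ for each arrow.

A {\it cycle} of $\Omega$ will mean an oriented cycle without repeated vertices, and we identify it with its indicator function. The cycles generate $C$. Indeed, given $p\ne0$, follow arrows on which $p$ is positive until a vertex repeats, and subtract the resulting cycle.

We now recall the matching ring from \cite{KW, \S\S 4--5}, indexed as in Corollary~1 there. Let $\Sigma$ be the set of triples $(i,k,s)$ with $0\le i\le n$, $0<k<\beta_i$ and $s\in\{a,b\}$. It consists of two copies of the simple roots of $SL(\beta)$. Write $\bar s$ for the letter other than $s$. We make $\Sigma$ into a graph with two kinds of edges:
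$$\align
\sigma&:\ (i,k,s)\leftrightarrow(i,\beta_i-k,\bar s),\\
\theta&:\ (i,k,s)\leftrightarrow(i-1,\beta_{i-1}-k,s)\qquad(0<k<m_i).
\endalign$$
Every element lies on one $\sigma$-edge. Every element lies on one $\theta$-edge, except for the {\it critical} elements $x_i=(i,m_i,a)$ and $y_i=(i,m_i,b)$, $1\le i\le n-1$, which lie on none. So the components of $\Sigma$ are $n-1$ paths with critical ends (the critical orbits) and some number $N$ of circles (the noncritical orbits). The involution $\Theta=\Theta(\underline m)$ of the critical elements exchanges the two ends of each path.

\definition{Definition 2} For $u,v\in\Bbb N^n$ put $w(x_i)=u_i+u_{i+1}$ and $w(y_i)=v_i+v_{i+1}$. The {\it matching ring} $S(\Theta)\subset K[A_1,\ldots,A_n,B_1,\ldots,B_n]$ is spanned by the monomials $A^uB^v$ for which $w\circ\Theta=w$.
\enddefinition

This is the ring of invariants of a torus $(K^*)^{n-1}$: the factor belonging to a pair $\{x,\Theta x\}$ acts on $A^uB^v$ with weight $w(x)-w(\Theta x)$.

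\proclaim{Proposition 1} The ring $K[C]$ is a polynomial ring in $N$ variables over $S(\Theta)$.
\endproclaim

\demo{Proof} Undoing the renaming of Section 1, call the arrows $a_{i,k}$ and $b_{i,k}$. Given a function $p$ from the arrows to $\Bbb N$, put $u_i=p(a_{i,m_i})$ and $v_i=p(b_{i,m_i})$. Define $w$ on the critical elements as above, and on the others by
$$w(i,k,s)=w(i-1,\beta_{i-1}-k,s)=p(s_{i,k})\qquad(0<k<m_i).$$
Thus $p$ amounts to a pair $(u,v)$ together with a value of $w$ for each $\theta$-edge.

Let $s$ be the letter with $c_i=s_i$. By (2), the outflow of $p$ at $(i,k)$ is $w(i,k,s)$ and the inflow is $w(i,\beta_i-k,\bar s)$. The balance at $*$ follows from the others, since total inflow equals total outflow. So $p$ is a circulation if and only if $w$ is constant on each component of $\Sigma$. A circulation is therefore the same as a pair $(u,v)$ with $w\circ\Theta=w$, together with an arbitrary element of $\Bbb N$ for each circle. This bijection is additive.
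\qed\enddemo

\head \S 3. The traces along cycles \endhead

Identify $\bigwedge^0F_i$ and $\bigwedge^{\beta_i}F_i$ with $K$ by means of the standard basis. A module $M\in R$ gives a representation of $\Omega$, with $\bigwedge^kF_i$ at $(i,k)$ and $K$ at $*$. We let $M(c_{i,k})=\bigwedge^kc_i$, and we let $M(d_{i,k})$ be the adjoint of $\bigwedge^kd_i$:
$$\bigl(M(d_{i,k})\xi\bigr)\wedge\eta=\xi\wedge\bigl({\textstyle\bigwedge^k}d_i\bigr)\eta,\qquad
\xi\in{\textstyle\bigwedge^{\beta_{i-1}-k}}F_{i-1},\quad \eta\in{\textstyle\bigwedge^k}F_i.$$
We use the usual bases of the exterior powers, indexed by subsets, with $e_1\wedge\dots\wedge e_k$ first. The $(I,J)$ entry of $M(c_{i,k})$ is the minor of $c_i$ with rows $I$ and columns $J$. The $(I,J)$ entry of $M(d_{i,k})$ is, up to sign, the minor of $d_i$ with rows outside $J$ and columns outside $I$. In both cases the upper left entry of $M(\alpha)$ is the corner minor of order $k$. We denote it by $\Delta_\alpha(M)$.

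The wedge pairings are $SL(\beta)$-invariant, so
$$(gMh)(\alpha)=g\,M(\alpha)\,h\qquad\text{for } g,h\in SL(\beta), \tag 3$$
where on the right $g$ and $h$ act on the exterior powers. For a cycle $\gamma$, let $\tr_\gamma(M)$ be the trace of the composite of the maps $M(\alpha)$ along $\gamma$. By (1) and (3) it is a semi-invariant.

\proclaim{Proposition 2} There is a $K$-algebra homomorphism $\Phi:K[C]\to SI(A(n),\beta)$ with $\Phi(z^\gamma)=\tr_\gamma$ for every cycle $\gamma$.
\endproclaim

\demo{Proof} It is enough to find, for each $M\in R^\circ$, scalars $\zeta_\alpha$ such that
$$\tr_\gamma(M)=\prod_{\alpha\in\gamma}\zeta_\alpha\qquad\text{for all cycles }\gamma. \tag 4$$
Then every polynomial relation among the $z^\gamma$ holds among the $\tr_\gamma$ on $R^\circ$, and so on $R$.

Call $*$ and the vertices $(i,m_{i+1})$, $1\le i\le n-1$, {\it junctions}. By (2), exactly one arrow enters any other vertex. We claim that all maps entering a junction $q$ have their images in one line $K\ell_q$. This is clear for $q=*$. For $q=(i,m_{i+1})$ take the top exterior power of $V=\im c_{i+1}=\ker d_i$. It is the image of $M(c_{i+1,m_{i+1}})$. An element $\omega$ in the image of $M(d_{i,m_i})$ satisfies $\omega\wedge\eta=0$ whenever $\eta$ is a product of $m_i$ vectors one of which lies in $V$. Expanding $\omega$ in a basis of $F_i$ that extends a basis of $V$, we see that it lies on the same line.

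Let $\alpha$ be an arrow which lies on a cycle and enters a junction $q$. Walk backwards along the cycle, starting with $\alpha$, until a junction $q'$ is reached. Every step is forced, so the resulting path from $q'$ to $q$ depends only on $\alpha$. Define $\zeta_\alpha$ by requiring that this path send $\ell_{q'}$ to $\zeta_\alpha\ell_q$. A cycle without junctions meets no other cycle, again because walking backwards is forced. On one arrow of such a cycle let $\zeta_\alpha$ be its trace. Put $\zeta_\alpha=1$ on all remaining arrows.

Now (4) holds by definition for cycles without junctions. If $\gamma$ passes through a junction $q$, the composite from $q$ to $q$ has image in $K\ell_q$ and multiplies $\ell_q$ by $\prod_{\alpha\in\gamma}\zeta_\alpha$. This product is therefore its trace.
\qed\enddemo

\example{Example 1} Let $n=2$ and $m_1=m_2=1$, so $\beta=(1,2,1)$. The quiver $\Omega$ has two vertices, with two arrows in each direction. The traces of its four cycles are
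$$c_1c_2,\qquad d_1d_2,\qquad \det\pmatrix c_1\\ d_1\endpmatrix,\qquad \det\pmatrix c_2&d_2\endpmatrix.$$
Since $c_1d_2=d_1c_2=0$, the product of the first two equals the product of the last two, as Proposition 2 predicts.
\endexample

\head \S 4. Initial terms and the rings of semi-invariants \endhead

We grade $K[R]$ by the {\it left} action of the diagonal matrices. Thus $f$ has {\it weight} $\chi$ if $f(tM)=\chi(t)f(M)$ for all diagonal $t\in GL(\beta)$. We write $\chi=\sum\chi_{i,j}\epsilon_{i,j}$, where $\epsilon_{i,j}(t)$ is the $j$-th diagonal entry of $t_i$. An entry in row $j$ of $c_i$ has weight $\epsilon_{i-1,j}$, and an entry in column $j$ of $d_i$ has weight $-\epsilon_{i,j}$.

Order the weights lexicographically, so that $\epsilon_{i,1}>\epsilon_{i,2}>\cdots$ for each $i$. The {\it initial term} $\init f$ of $f\ne0$ is its nonzero component of greatest weight. It is multiplicative, because $K[R]$ is a domain. For any function $p$ from the arrows to $\Bbb N$ put $\Delta^p=\prod\Delta_\alpha^{p(\alpha)}$.

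On $D$, the $k$-th coordinate of $c_i$ has weight $\epsilon_{i-1,k}$ and the $k$-th coordinate of $d_i$ has weight $-\epsilon_{i,\beta_i+1-k}$. Each $\epsilon_{i,j}$ occurs once in this list, so a monomial on $D$ is determined by its weight. In the monomial $\Delta^p|_D$ the $k$-th coordinate of $c_i$ has exponent $\sum_{l\ge k}p(c_{i,l})$, and likewise for $d_i$. Hence {\it the functions $\Delta^p$ have distinct weights, and their restrictions to $D$ are exactly the monomials whose exponents weakly decrease with $k$ in each matrix.}

\proclaim{Lemma 2} For $p\in C$ we have $\init\Phi(z^p)=\Delta^p$.
\endproclaim

\demo{Proof} By multiplicativity we may assume that $p$ is a cycle $\gamma$. The weight of an entry of $M(\alpha)$ depends only on its row, and is strictly greatest in the first row. The trace is a sum of products of such entries, with one product for each choice of a basis vector at every vertex of $\gamma$. Choosing the first basis vector everywhere gives $\Delta^\gamma\ne0$, and every other choice gives a smaller weight.
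\qed\enddemo

\proclaim{Proposition 3} The initial term of a nonzero semi-invariant is a scalar multiple of $\Delta^p$ for some $p\in C$.
\endproclaim

\demo{Proof} Let $f$ be the semi-invariant, and let $\varphi=\init f$ have weight $\chi$. The right action commutes with the left one, so it preserves weights. By (1), for every $g\in SL(\beta)$,
$$\text{the function } f(gM) \text{ has initial term } \varphi(Mg), \text{ of weight } \chi. \tag 5$$
We apply this to three kinds of matrices.

\smallskip
{\it a) Elementary matrices.} Let $g=1+\tau E_{jl}\in SL(F_i)$, $j\ne l$. Passing from $M$ to $gM$ adds $\tau$ times row $l$ to row $j$ in $c_{i+1}$, and subtracts $\tau$ times column $j$ from column $l$ in $d_i$. So for $\psi\in K[R]$ we have
$$\psi(gM)=\psi(M)+\sum_{r\ge1}\tau^r(\partial_r\psi)(M),$$
where the linear operator $\partial_r$ shifts weights by $r\delta$, with $\delta=\epsilon_{i,l}-\epsilon_{i,j}$.

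If $j<l$ then $\delta<0$. So $f(gM)$ has initial term $\varphi(M)$, and (5) gives $\varphi(Mg)=\varphi(M)$.

If $j>l$ then $\delta>0$. Since (5) holds for all $\tau$, no $\partial_rf$ has a component of weight greater than $\chi$. Its component of weight $\chi+r\delta$ is $\partial_r\varphi$, which therefore vanishes. Hence $\varphi(gM)=\varphi(M)$.

It follows that $\varphi(gMh)=\varphi(M)$ for all $g\in U^-$, $h\in U^+$. By Lemma 1, a function with this property is determined by its restriction to $D$. In particular $\varphi|_D\ne0$, so $\varphi|_D$ is a multiple of the monomial of weight $\chi$.

\smallskip
{\it b) Transpositions.} Let $g\in SL(F_i)$ send $e_j$ to $e_{j+1}$ and $e_{j+1}$ to $-e_j$, and fix the other basis vectors. Then $\varphi(gM)$ is a nonzero component of $f(gM)$, and its weight is $\chi$ with $\chi_{i,j}$ and $\chi_{i,j+1}$ exchanged. By (5) this weight is at most $\chi$. So $\chi_{i,j}\ge\chi_{i,j+1}$.

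In $\varphi|_D$ the $k$-th coordinates of $c_i$ and $d_i$ have exponents $\chi_{i-1,k}$ and $-\chi_{i,\beta_i+1-k}$. Both weakly decrease with $k$. Therefore $\varphi=\kappa\Delta^p$ on $D$, for some $\kappa\in K^*$ and some function $p$ from the arrows to $\Bbb N$. Both sides have the invariance found in a), so they are equal on $R$.

\smallskip
{\it c) Diagonal matrices.} For diagonal $g\in SL(\beta)$, (5) says that $\Delta^p(gM)=\Delta^p(Mg)$. For $q=(i,k)$ let $\pi_q$ be the product of the first $k$ diagonal entries of $g_i$, and let $\pi_*=1$. By (3), an arrow $\alpha:q'\to q$ satisfies
$$\Delta_\alpha(gM)=\pi_q\Delta_\alpha(M),\qquad \Delta_\alpha(Mg)=\pi_{q'}\Delta_\alpha(M).$$
The numbers $\pi_q\in K^*$, $q\ne*$, can be prescribed freely. So the inflow of $p$ equals its outflow at every $q\ne*$, and then also at $*$. Thus $p\in C$.
\qed\enddemo

We can now prove Theorem C of \cite{KW}.

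\proclaim{Theorem A} The map $\Phi:K[C]\to SI(A(n),\beta)$ is an isomorphism. Hence
$$SI(A(n),\beta)\cong S(\Theta(\underline m))[T_1,\ldots,T_N],$$
where $N$ is the number of noncritical orbits. In particular $SI(A(n),\beta)$ is a polynomial ring over the ring of invariants of a torus.
\endproclaim

\demo{Proof} By Lemma 2 the initial terms of the elements $\Phi(z^p)$ have distinct weights, so $\Phi$ is injective.

The ring $SI(A(n),\beta)$ is graded by degree in the matrix entries, and each $\Phi(z^p)$ is homogeneous. Let $f\ne0$ be a homogeneous semi-invariant. By Proposition 3, $\init f=\kappa\Delta^p$ with $p\in C$. By Lemma 2, the semi-invariant $f-\kappa\Phi(z^p)$ is either zero, or homogeneous of the same degree with an initial term of smaller weight. Only finitely many weights occur in each degree, so by induction $f$ lies in the image of $\Phi$. The remaining statements follow from Proposition 1.
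\qed\enddemo

\proclaim{Corollary 1} The ring $SI(A(n),\beta)$ is generated by the traces $\tr_\gamma$. The ring $S(\Theta(\underline m))$ is generated by monomials $A^uB^v$ with all $u_i,v_i\le1$.
\endproclaim

\demo{Proof} The cycles generate $C$, and a cycle uses each arrow at most once.
\qed\enddemo

The second statement is part a) of the conjecture in \cite{KW, \S 4} for the matchings that come from band module components.

\remark{Remark 1} The definition of $\Theta(\underline m)$, here and in \cite{KW}, needs all $m_i$ to be positive, since otherwise some of the critical roots do not exist. Nothing is lost by this. If $m_j=0$ then $a_j=b_j=0$ on $R$, and both $R$ and $SL(\beta)$ split as products. The ring of semi-invariants is then the tensor product of the rings for $(m_1,\ldots,m_{j-1})$ and $(m_{j+1},\ldots,m_n)$.
\endremark

\Refs
\widestnumber\key{DCS}

\ref\key CW \by A. T. Carroll and J. Weyman \paper Semi-invariants for gentle string algebras \paperinfo arXiv:1106.0774 \endref

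\ref\key DCS \by C. De Concini and E. Strickland \paper On the variety of complexes \jour Adv. Math. \vol 41 \yr 1981 \pages 57--77 \endref

\ref\key DJ \by M. Domokos and D. Jo\'o \paper On the equations and classification of toric quiver varieties \paperinfo arXiv:1402.5096 \endref

\ref\key KW \by W. Kra\'skiewicz and J. Weyman \paper Generic decompositions and semi-invariants for string algebras \paperinfo arXiv:1103.5415 \endref

\ref\key LP \by L. Le Bruyn and C. Procesi \paper Semisimple representations of quivers \jour Trans. Amer. Math. Soc. \vol 317 \yr 1990 \pages 585--598 \endref

\ref\key Pa \by D. Panyushev \paper On deformation method in invariant theory \jour Ann. Inst. Fourier \vol 47 \yr 1997 \pages 985--1012 \endref

\ref\key Po \by V. L. Popov \paper Contraction of the actions of reductive algebraic groups \jour Math. USSR-Sb. \vol 58 \yr 1987 \pages 311--335 \endref

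\ref\key RS \by L. Robbiano and M. Sweedler \paper Subalgebra bases \inbook Commutative Algebra (Salvador, 1988), Lecture Notes in Math. 1430 \publ Springer \yr 1990 \pages 61--87 \endref

\ref\key SW \by A. Skowro\'nski and J. Weyman \paper The algebras of semi-invariants of quivers \jour Transform. Groups \vol 5 \yr 2000 \pages 361--402 \endref

\ref\key St \by R. Steinberg \paper Regular elements of semisimple algebraic groups \jour Publ. Math. IH\'ES \vol 25 \yr 1965 \pages 49--80 \endref

\endRefs
\enddocument
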